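\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\sU}{\mathsf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\av}[1]{\langle #1\rangle}
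\newcommand{\sn}[1]{[\![\,#1\,]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Almost sure diffusion in a fluctuating potential]{Almost Sure Diffusion for an Ergodic Schr\"odinger Equation Perturbed by a Fluctuating Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central limit theorem and diffusive scaling are proved, with probability one and without averaging, for the position of a lattice quantum particle in the sum of a static ergodic potential and a Markovian fluctuating potential. This settles a conjecture of Schenker. The static potential is only required to be bounded and ergodic, so quasi-periodic potentials are included. The noise may have any positive strength and need not be independent from site to site.
\end{abstract}
\maketitle

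\section{Introduction}

A quantum particle on a lattice, driven by a potential that fluctuates in space and time, is expected to spread like a Brownian particle. For each realization of the potential, however, the evolution is unitary. A pure state stays pure, and $|\psi_t|^2$ is an interference pattern that obeys no closed equation. The rigorous theory has therefore dealt with the average of this pattern. We show that the average is unnecessary.

Pillet \cite{P} expressed the mean density matrix for a Markovian potential through a contraction semigroup. Tcheremchantsev \cite{T} used this to bound mean position moments diffusively, up to logarithms. In the absence of a static potential, Kang and Schenker \cite{KS} proved a central limit theorem in the mean, and Musselman and Schenker \cite{MS} treated all moments. Schenker \cite{S} added a static random potential satisfying an ``equivalence of twisted shifts'' condition, which holds in the i.i.d.\ case; see \cite{FS} for a Lindblad analogue. That condition excludes periodic and almost periodic potentials. Schenker, Tilocco and Zhang \cite{STZ} handled the periodic case, again in the mean, and posed the general ergodic case as a problem. Results on self-averaging and fluctuations are known for continuum models in scaling limits where the coupling is rescaled along with time, e.g.\ \cite{BPR,GK}. At fixed coupling, almost sure diffusion was conjectured in \cite[Conjecture 1.3]{S}.

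We first state the result for the model of that conjecture, with a more general static part. Consider
\begin{equation}\label{eq:ex}
i\partial_t\psi_t(x)=\sum_{|y-x|=1}\psi_t(y)+U_\omega(x)\psi_t(x)+g\,v(\alpha_x(t))\psi_t(x)
\end{equation}
on $\ell^2(\Z^d)$, $d\ge1$, where $g>0$ and
\begin{enumerate}
\item $U_\omega$ is any bounded, stationary, ergodic real random field;
\item the $\alpha_x$ are independent stationary Brownian motions on the circle, and $v$ is bounded, measurable, real and not almost everywhere constant.
\end{enumerate}
Let $\mathcal N_{\bD}$ denote the centered Gaussian measure on $\R^d$ with covariance $\bD$.

\begin{thm}\label{thm:ex}
There is a non-random positive definite matrix $\bD$ such that, with probability one,
\begin{equation}\label{eq:CLT}
\lim_{t\to\infty}\sum_{x\in\Z^d}f\Big(\frac x{\sqrt t}\Big)|\psi_t(x)|^2=\int_{\R^d}f\,d\mathcal N_{\bD}
\end{equation}
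for all normalized $\psi_0\in\ell^2(\Z^d)$ and all bounded continuous $f$. For each normalized $\psi_0$ with $\sum_x|x|^2|\psi_0(x)|^2<\infty$, with probability one,
\begin{equation}\label{eq:DS}
\lim_{t\to\infty}\frac1t\sum_{x\in\Z^d}|x|^2|\psi_t(x)|^2=\tr\bD .
\end{equation}
\end{thm}

For the i.i.d.\ potentials of \cite{S}, $\bD$ is the scalar matrix found there, and \eqref{eq:CLT} is the conjecture. The theorem also applies to the almost Mathieu potential with any irrational frequency and almost every phase. Since \eqref{eq:DS} also holds in the mean, this gives the existence of the diffusion constant conjectured for that model in \cite[\S1.1]{STZ}.

The paper is organized as follows.
\begin{enumerate}
\item In \S\ref{sec:gen} we state the general result, Theorem \ref{thm:main}.
\item In \S\ref{sec:aug} we derive estimates on Pillet's semigroup for a fixed static potential.
\item In \S\ref{sec:proof} we prove Theorem \ref{thm:main}.
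\item Three appendices contain a geometric lemma, a homogenization result and a moment bound.
\end{enumerate}

We close with the idea of the proof and its sources. The fluctuations of the sum in \eqref{eq:CLT} form a martingale whose quadratic variation is controlled by the current carried by $\psi_t$. The main new step, Proposition \ref{prop:main}, shows that this current is small for a single realization. We run two copies of the particle in the same noise, as is customary for random walks in random environments \cite{BS}. A bound on entropy production, in the spirit of \cite{GPV}, shows that their joint state is almost invariant under the hopping and under the noise separately. The noise may act trivially on many coherences of the two copies, and we do not classify these. We use instead that the noise variables form a bounded, separated subset of a Hilbert space, and such a set has few additive relations. The proof of this fact borrows a recentering argument from nearest neighbor search \cite{AR}.

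The remaining tools are adaptations of known ones. Lemma \ref{lem:coer} is a form of the dissipation estimate of \cite{KS,S}. Lemmas \ref{lem:nash} and \ref{lem:mom} follow Nash \cite{N}, and Lemma \ref{lem:iter} follows Hoffmann-J{\o}rgensen \cite{HJ}. The last two appendices use the methods of Meyers \cite{M}, Papanicolaou and Varadhan \cite{PV} and Davies \cite{D}.

\section{General results}\label{sec:gen}

We consider, for $g>0$,
\begin{equation}\label{eq:SE}
i\partial_t\psi_t=\big(H_0+U_\omega+gV_{\alpha(t),\omega}\big)\psi_t .
\end{equation}

\subsection{Assumptions}
The group $\Z^d$ acts by measure preserving maps $\sigma_x$ on two probability spaces $(A,\mu_A)$ and $(\Omega,\mu_\Omega)$.

\begin{ass}[Noise]\label{ass:noise}
The process $\alpha(t)$ is a jointly measurable stationary Markov process on $A$ with marginal $\mu_A$. It is independent of $\omega\in\Omega$, and its law is invariant under each $\sigma_x$. The semigroup $e^{-tB}f(a)=\E\big(f(\alpha(0))\mid\alpha(t)=a\big)$ is strongly continuous on $L^2(A)$, and for some $\tau>0$
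\[
\Re\av{f,Bf}\ge\tau^{-1}\Big\|f-\int f\,d\mu_A\Big\|^2\qquad\text{on the domain of }B.
\]
\end{ass}

\begin{ass}[Hopping]
$H_0\psi(x)=\sum_yh(x-y)\psi(y)$, where $h(0)=0$, $h(-\xi)=\overline{h(\xi)}$ and $\sum_\xi|\xi||h(\xi)|<\infty$. The support of $h$ generates a subgroup $\Lambda\subset\Z^d$ of finite index.
\end{ass}

\begin{ass}[Potentials]
$U_\omega(x)=U_{\sigma_x\omega}(0)$ is real, measurable and uniformly bounded. Also $V_{a,\omega}(x)=v_x(a):=v(\sigma_xa,\sigma_x\omega)$, where $v$ is real and measurable, $|v|\le1$ and $\int v(a,\omega)\mu_A(da)=0$. There is $\chi>0$ such that, for almost every $\omega$,
\begin{equation}\label{eq:nondeg}
\|B^{-1}(v_x-v_0)\|^2_{L^2(A)}\ge\chi\qquad\text{for all }x\ne0.
\end{equation}
\end{ass}

\begin{ass}[Ergodicity]\label{ass:erg}
$\Lambda$ acts ergodically on $\Omega$.
\end{ass}

These hypotheses are weaker than those of \cite[Theorem 2.1]{S}. Sectoriality of $B$ has been dropped, and Assumption \ref{ass:erg} replaces the twisted shift condition. That condition implies ergodicity. Indeed, its strongly continuous unitary group $U_k$ maps a mean zero $\Lambda$-invariant function $f$ to an eigenfunction of the $\Lambda$-shifts with eigenvalues $e^{-ik\cdot x}$. Thus $U_kf\perp f$ for small $k\neq0$, which forces $f=0$.

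\subsection{Theorems}

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:noise}--\ref{ass:erg} there is a non-random positive definite matrix $\bD$ such that the following hold for almost every $\omega$. Probabilities refer to the noise.
\begin{enumerate}
\item For every normalized $\psi_0$ and bounded continuous $f$, \eqref{eq:CLT} holds in probability.
\item If $\sum_\xi|\xi|^{1+\epsilon}|h(\xi)|<\infty$ for some $\epsilon>0$, then with probability one \eqref{eq:CLT} holds for all such $\psi_0$ and $f$.
\item If $\sum_\xi e^{\epsilon|\xi|}|h(\xi)|<\infty$ for some $\epsilon>0$, and $\psi_0$ is normalized with $\sum_x|x|^2|\psi_0(x)|^2<\infty$, then with probability one \eqref{eq:CLT} holds for all continuous $f$ of at most quadratic growth. The limit \eqref{eq:DS} holds almost surely and in $L^1$.
\end{enumerate}
\end{thm}

\begin{rems}
a) Theorem \ref{thm:ex} is a special case. One may center $v$ by a change of global phase, and then \eqref{eq:nondeg} follows from independence.
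b) Averaging (1) recovers the central limit theorem for bounded $f$ in \cite{S}. Under the hypotheses of that paper $\bD$ is therefore the matrix studied there, with the same dependence on $g$.
c) By rescaling, (2) gives weak convergence of the law of $x/\sqrt T$ under $|\psi_{Tt}|^2$ to $\mathcal N_{t\bD}$, uniformly for $t$ in bounded sets. This is the other form of \cite[Conjecture 1.3]{S}.
d) We do not know whether (2) holds with $\epsilon=0$, and we do not claim that the decay in (3) is optimal.
\end{rems}

Equation \eqref{eq:SE} decouples over the cosets of $\Lambda$. The restriction to $z+\Lambda$ is the restriction to $\Lambda$ with $(\alpha,\omega)$ shifted by $z$. Since $\Lambda\cong\Z^d$, we may and do assume $\Lambda=\Z^d$.

\section{Augmented space analysis}\label{sec:aug}

We fix $\omega$ such that \eqref{eq:nondeg} holds at all its translates, and a normalized $\psi_0$ with $\||X|\psi_0\|<\infty$, where $X$ is the position operator. Constants $c,C>0$ may change from line to line. They depend on $d,h,g,\tau,\chi,\sup|U|$, on a bound for $\||X|\psi_0\|$, and on any test function that has been fixed. Exponents do not depend on test functions. Throughout, $T$ is a large integer.

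Functions on $\Z^d$ are identified with diagonal operators, and $\nabla$ is the nearest neighbor gradient. Since $\|[H_0,f]\|\le C\Lip f$, the propagator $\sU(t,s)$ of \eqref{eq:SE} satisfies
\begin{equation}\label{eq:ball}
\|[\sU(t,s),f]\|\le C|t-s|\Lip f .
\end{equation}

\subsection{Pillet's formula and random sampling}
For $m=1$ or $2$ copies of the particle, let $\cH$ be the space of square integrable maps from $A$ to the Hilbert--Schmidt operators on $\ell^2(\Z^d)^{\otimes m}$. Its norm is $\|F\|_2$. We write $\|F\|_1=\int\tr|F|\,d\mu_A$ and $\overline F=\int F\,d\mu_A$. Let $\cK,\cU,\cV$ be the commutators with $H_0,U_\omega,V_{a,\omega}$, summed over the copies. They are bounded and self-adjoint. With $\cL=i(\cK+\cU+g\cV)+B$ and $\sU_t=\sU(t,0)^{\otimes m}$, Pillet's formula \cite{P}, \cite[\S3.2]{S} reads
\begin{equation}\label{eq:pillet}
\begin{aligned}
e^{-t\cL}F(a)&=\E\big(\sU_tF(\alpha(0))\sU_t^*\mid\alpha(t)=a\big),\\
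e^{-t\cL^\dagger}F(a)&=\E\big(\sU_t^*F(\alpha(t))\sU_t\mid\alpha(0)=a\big).
\end{aligned}
\end{equation}
To verify it, expand $\sU_tF\sU_t^*$ in a Dyson series and use the Markov property. The result is the perturbation series of $e^{-t\cL}$ about $e^{-tB}$. Both semigroups preserve positivity and contract $\|\cdot\|_1$, $\|\cdot\|_2$ and the essential supremum of the operator norm.

We observe the system at random times $t_n=s_1+\dots+s_n$. The $s_i$ are i.i.d.\ and independent of everything else. Each equals $0$ with probability $\frac12$ and is otherwise exponential with mean $2$, so $\E s_i=1$. Put $\psi^n=\psi_{t_n}$ and $\alpha^n=\alpha(t_n)$. Let $\cF_n$ be generated by $t_1,\dots,t_n$ and the noise up to time $t_n$. For $m=1$ write $\av F_n=\av{\psi^n,F(\alpha^n)\psi^n}$. One step of the sampled evolution is
\[
\cP=\E\,e^{-s_1\cL}=\tfrac12(1+\mathcal R),\qquad\mathcal R=(1+2\cL)^{-1}.
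\]
With $G=\mathcal RF$ we have $(1-\cP)F=\cL G$, and the associated Dirichlet form is
\begin{equation}\label{eq:form}
\begin{aligned}
\cD(F):=\Re\av{F,(1-\cP)F}&=\Re\av{G,\cL G}+2\|\cL G\|_2^2\\
&=\tfrac12\E\|\sU_{t_1}F(\alpha^0)\sU_{t_1}^*-F(\alpha^1)\|_2^2 .
\end{aligned}
\end{equation}
Since $\mathcal R$ is a contraction, $\|F\|_2^2-\|\cP F\|_2^2\ge\cD(F)$, and likewise for $\cP^\dagger$.

\subsection{Coercivity}
Let $w_x=(1+B)^{-1}v_x$. These are real functions on $A$ with $|w_x|\le1$. On mean zero functions $B^{-1}=(1+B^{-1})(1+B)^{-1}$, so
\begin{equation}\label{eq:sep}
\|w_x-w_y\|_{L^2(A)}\ge b:=\sqrt\chi/(1+\tau)\qquad(x\ne y).
\end{equation}
Let $\Delta$ be multiplication of kernels by $\Delta(\mathbf x,\mathbf y)=\|\sum_{i=1}^m(w_{x_i}-w_{y_i})\|_{L^2(A)}$.

\begin{lem}\label{lem:coer}
For $G$ in the domain of $B$ and $F\in\cH$,
\begin{align}
\|G-\overline G\|_2^2+\|\Delta\overline G\|_2^2&\le C\big(\Re\av{G,\cL G}+\|\cL G-\overline{\cL G}\|_2^2\big),\label{eq:coer1}\\
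\|F-\overline F\|_2^2+\|\Delta\overline F\|_2^2+\|\cK\overline F\|_2^2&\le C\cD(F).\label{eq:coer2}
\end{align}
\end{lem}

\begin{proof}
The gap gives $\|G-\overline G\|_2^2\le\tau\Re\av{G,\cL G}$. Next,
\[
\cL G-\overline{\cL G}=B(G-\overline G)+ig\cV\overline G+O(\|G-\overline G\|_2).
\]
Apply $(1+B)^{-1}$ and note that $\|(1+B)^{-1}\cV\overline G\|_2=\|\Delta\overline G\|_2$. This proves \eqref{eq:coer1}.

Now let $G=\mathcal RF$ and $\delta^2=\cD(F)$. As $\|F-G\|_2\le C\delta$, it remains to bound $\cK\overline G$. The formula for $\overline{\cL G}$ gives $\|(\cK+\cU)\overline G\|_2\le C\delta$. Let $G'$ be the restriction of the kernel $\overline G$ to the set $\{\Delta<b/2\}$, so $\|\overline G-G'\|_2\le C\delta$. By \eqref{eq:sep}, changing a single coordinate of a point of this set takes it out of the set. Hence $\cK G'$ and $\cU G'$ have disjoint supports, and $\|\cK G'\|_2\le\|(\cK+\cU)G'\|_2\le C\delta$.
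\end{proof}

For $m=1$ let $PF$ be the diagonal part of $\overline F$. Because the support of $h$ generates $\Z^d$, \eqref{eq:coer2} gives
\begin{equation}\label{eq:coer3}
\|F-PF\|_2^2+\|\nabla PF\|_2^2\le C\cD(F).
\end{equation}

\begin{lem}\label{lem:nash}
For $m=1$ and $n\ge1$, $\|\cP^nF\|_2\le Cn^{-d/4}\|F\|_1+e^{-cn}\|F\|_2$. The same holds for $\cP^\dagger$.
\end{lem}

\begin{proof}
Nash's inequality on $\Z^d$ and \eqref{eq:coer3} give $\|F\|_2^2\le C\ell^2\cD(F)+C\ell^{-d}\|F\|_1^2$ for all $\ell\ge1$. If $\|F\|_1=1$, then $y_n=\|\cP^nF\|_2^2$ satisfies $y_n-y_{n+1}\ge c\min(y_n,y_n^{1+2/d})$. So $y_n$ decays geometrically until it falls below $1$, and $k$ steps later it is at most $Ck^{-d/2}$.
\end{proof}

\subsection{Entropy}
A \emph{state} is a positive $\rho\in\cH$ with $\|\rho\|_1=1$. Let $S(\rho)=-\int\tr\rho\log\rho\,d\mu_A$ and $M(\rho)=\int\tr\big(\rho\sum_i|X^{(i)}|\big)d\mu_A$, the sum being over the copies. Jensen's inequality, and the Gibbs variational principle for $\sum_i|X^{(i)}|/(1+M)$, give
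\begin{equation}\label{eq:ent}
-\log\|\rho\|_2^2\le S(\rho)\le md\log(1+M(\rho))+C .
\end{equation}

\begin{lem}\label{lem:ent}
If $\rho$ is a state with $M(\rho)<\infty$, then $\cD(\sqrt\rho)\le3\big(S(\cP\rho)-S(\rho)\big)$.
\end{lem}

\begin{proof}
Let $\rho'=\cP\rho$ and $\tilde\rho=\sU_{t_1}\rho(\alpha^0)\sU_{t_1}^*$, so that $\rho'(\alpha^1)=\E(\tilde\rho\mid\alpha^1)$. Expand in eigenbases and use $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. This gives
\[
S(\rho')-S(\rho)=\E\tr\tilde\rho\big(\log\tilde\rho-\log\rho'(\alpha^1)\big)\ge\E\big\|\sqrt{\tilde\rho}-\sqrt{\rho'(\alpha^1)}\big\|_2^2 .
\]
The event $t_1=0$ contributes $\frac12\|\sqrt\rho-\sqrt{\rho'}\|_2^2$ to the right side. Now use \eqref{eq:form} and the triangle inequality.
\end{proof}

For $m=1$, \eqref{eq:coer3} shows that a state with small entropy production is nearly diagonal:
\begin{equation}\label{eq:diag}
\|\rho-(P\sqrt\rho)^2\|_1\le2\|\sqrt\rho-P\sqrt\rho\|_2\le C\cD(\sqrt\rho)^{1/2}.
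\end{equation}
Let $p_n(x,y)=\E|\av{\delta_y,\sU(t_n,0)\delta_x}|^2$ and $p_nf(x)=\sum_yp_n(x,y)f(y)$.

\begin{lem}\label{lem:mom}
$\sup_x\sum_yp_n(x,y)|y-x|\le C\sqrt n$.
\end{lem}

\begin{proof}
We may take $x=0$. Let $\rho_n=\cP^n|\delta_0\rangle\langle\delta_0|$, $M_n=M(\rho_n)$ and $S_n=S(\rho_n)$. Then
\[
M_{n+1}-M_n=\int\tr\big(i[H_0,|X|]\,\mathcal R\rho_n\big)d\mu_A,\qquad\mathcal R\rho_n=2\rho_{n+1}-\rho_n.
\]
The commutator is bounded and has zero diagonal. So \eqref{eq:diag} and Lemma \ref{lem:ent} give $|M_{n+1}-M_n|\le C(S_{n+2}-S_n)^{1/2}$. By Lemma \ref{lem:nash} and \eqref{eq:ent}, $S_N\ge\frac d2\log N-C$. Therefore
\[
\sum_{n=N}^{2N-1}|M_{n+1}-M_n|\le C\sqrt{N(S_{2N+1}-S_N)}\le C\sqrt{N\log(2+M_{2N}/\sqrt N)} .
\]
Thus $m_N=M_N/\sqrt N$ satisfies $\sqrt2\,m_{2N}\le m_N+C\sqrt{\log(2+m_{2N})}$, and is bounded along powers of two. The last display then bounds it for all $N$.
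\end{proof}

We need estimates that hold after conditioning on the past. Call $(j,E)$ \emph{admissible} if $0\le j\le T$, $E\in\cF_j$ and $\Pb(E)\ge T^{-4}$. Write $\Pb_E,\E_E$ for conditioning on $E$. For $n\ge j$ define the states
\[
\rho_n(a)=\Pb(E)^{-1}\,\E\big(\mathbf 1_E\,(|\psi^n\rangle\langle\psi^n|)^{\otimes m}\mid\alpha^n=a\big).
\]
Then $\rho_n=\cP^{n-j}\rho_j$ and $\|\rho_j\|_2\le T^4$. By \eqref{eq:ball}, $\E_E\||X|\psi^n\|^2\le CT^6$ for $n\le3T$. Hence \eqref{eq:ent} and Lemma \ref{lem:ent} give, for $m=1,2$,
\begin{equation}\label{eq:prod}
\sum_{n=j}^{2T}\cD(\sqrt{\rho_n})\le C\log T .
\end{equation}
If $m=1$, $\theta\ge T^{-1/2}$, $n\ge j+\theta T$ and $0\le Q\in\cH$, then
\begin{equation}\label{eq:heat}
\E_E\av Q_n\le C(\theta T)^{-d/2}\|Q\|_1+Ce^{-c\theta T}\|Q\|_2 .
\end{equation}
Indeed, the left side is $\av{\rho_{n-k},(\cP^\dagger)^kQ}$ with $k=\lfloor\theta T/2\rfloor$, and Lemma \ref{lem:nash} applies to both factors.

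\begin{lem}\label{lem:layer}
Let $(j,E)$ be admissible, $0\le n\le T$, and let $f$ be real with $|f|\le1$ and $\Lip f\le T^{-1/2}$.
\begin{enumerate}
\item $\E_E|\av f_{j+n}-\av f_j|\le C(n/T)^{1/4}+CT^{-1/20}$.
\item If $f\ge0$ and $K^{-1}f\le p_nf\le Kf$ with $K\ge1$, then each of $\E_E\av f_j$ and $\E_E\av f_{j+n}$ is at most $K$ times the other plus $CKT^{-1/10}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:prod} and \eqref{eq:diag} there are $j'\in[j,j+T^{1/4}]$ and a function $z\ge0$ on $\Z^d$ with $\sum z\le1$ and $\|\rho_{j'}-z\|_1\le CT^{-1/10}$. By \eqref{eq:ball}, replacing $j$ by $j'$ in either statement costs $O(T^{-1/4})$. Up to $O(T^{-1/10})$, we have $\E_E\av f_{j'}=\sum zf$ and $\E_E\av f_{j'+n}=\sum z\,p_nf$. This gives (2).

For (1), $|\av f_{j'+n}-\av f_{j'}|\le\|[\sU(t_{j'+n},t_{j'}),f]\psi^{j'}\|$. The mean square of the right side is a bounded linear functional of $\rho_{j'}$. It is therefore at most
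\[
CT^{-1/10}+\sup_x\sum_yp_n(x,y)|f(y)-f(x)|^2\le CT^{-1/10}+C\sqrt{n/T},
\]
by Lemma \ref{lem:mom}.
\end{proof}

\subsection{The resolvent}\label{sec:res}
Let $m=1$, $\eta=1/T$, and let $f$ be real and finitely supported. Define
\[
G=\eta(\eta+\cL^\dagger)^{-1}f=u+\Xi,\qquad u=PG .
\]
By \eqref{eq:pillet}, $G(a)$ is self-adjoint with norm at most $\|f\|_\infty$. Set $F=(1+2\cL^\dagger)G=G+2\eta(f-G)$. Then $(1-\cP^\dagger)F=\eta(f-G)$, so
\begin{equation}\label{eq:mart}
\mathcal M_n=\av F_n-\eta\sum_{i<n}\av{G-f}_i
\end{equation}
is an $\cF_n$-martingale. The same identity reads $(T-2)(1-\cP^\dagger)F=f-F$. Hence
\begin{equation}\label{eq:geom}
u=\sum_{n\ge0}\pi_n\,p_nf+O(\eta\|f\|_\infty),
\end{equation}
where $\pi$ is the geometric distribution with mean $T-2$. For $\phi$ on $\R^d$ put $\phi_T(x)=\phi(x/\sqrt T)$. The next result is proved in Appendix \ref{app:hom}.

\begin{prop}\label{prop:hom}
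\begin{enumerate}
\item There is $p>2$ such that $\|\nabla u\|_p\le C\|\nabla f\|_p$ and $\|\Xi\|_2\le C\|\nabla f\|_2$.
\item There is a non-random positive definite matrix $\bD$ with the following property. Let $\cG=\frac12\sum_{k,l}\bD_{kl}\partial_k\partial_l$. For almost every $\omega$ and every real $\phi\in C_c^\infty(\R^d)$, the choice $f=(\phi-\cG\phi)_T$ gives $\|u-\phi_T\|_\infty\to0$ as $T\to\infty$.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Self-averaging of the current}
Let $S_\xi\psi(x)=\psi(x-\xi)$, and set
\[
\varepsilon=\frac1{\log T}+\sum_{|\xi|>\log T}|\xi||h(\xi)| .
\]
Given an admissible $(j,E)$ and $j\le n\le2T$, define a seminorm on bounded operators by
\[
\sn Y=\sn Y_n=\big(\E_E|\av Y_n|^2\big)^{1/2}\le\|Y\| .
\]
Call $n$ \emph{good} if the two-copy state satisfies $\cD(\sqrt{\rho_n})\le T^{-1/2}$. By \eqref{eq:prod}, all but $CT^{1/2}\log T$ values of $n$ are good.

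\begin{prop}\label{prop:main}
There is $c_0>0$ such that, for all good $n$, all $\xi\ne0$ and all $z\in\ell^\infty(\Z^d)$,
\[
\sn{zS_\xi}\le C|\xi|\,\varepsilon^{c_0}\|z\|_\infty .
\]
\end{prop}

\begin{proof}
\emph{Step 1: approximate symmetries.}
With $R=\overline{\rho_n}$ we have $\sn Y^2=\tr R(Y\otimes Y^*)$. For a unitary $W$ put $e(W)=\|[W\otimes W,R]\|_1^{1/2}$. Then
\begin{equation}\label{eq:sym}
\big|\sn{W^*YW}-\sn Y\big|\le e(W)\|Y\| .
\end{equation}
Let $\Gamma=\overline{\sqrt{\rho_n}}$. By \eqref{eq:coer2}, each of $\|R-\Gamma^2\|_1$, $\|\cK\Gamma\|_2$ and $\|\Delta\Gamma\|_2$ is $O(T^{-1/4})$. In particular $e(W)^2\le CT^{-1/4}+2\|[W\otimes W,\Gamma]\|_2$.

Let $w(a)$ be the diagonal operator $x\mapsto w_x(a)$. Let $\gamma$ be an auxiliary centered Gaussian field on $\Z^d$ with covariance $\av{w_x,w_y}_{L^2(A)}$, and let $\Theta=e^{i\gamma\log T}$, a diagonal unitary. The bound on $\cK\Gamma$ controls $e(e^{itH_0})$. The bound on $\Delta\Gamma$ controls $e(\Theta)$ and $e(e^{isw(a)})$ in the mean. For $|t|\le T^{1/8}$ and $|s|\le1$ we obtain
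\begin{equation}\label{eq:sym2}
e(e^{itH_0})+\E_\gamma e(\Theta)+\int e(e^{isw(a)})\,\mu_A(da)\le CT^{-1/16}.
\end{equation}

\emph{Step 2: commutators with the velocity.}
Put $L=(\log T)^2$ and define
\[
\|Y\|_*=\|Y\|+L^{-1}\sum_{l=1}^d\|[X_l,Y]\|,\qquad\fn(K)=\sup_{\|Y\|_*\le1}\sn{[K,Y]} .
\]
The norm $\|\cdot\|_*$ is submultiplicative, and $\fn$ is a seminorm with $\fn(K)\le2\|K\|$. Let $J_l=i[H_0,X_l]$, and let $J_l'$ be its part with hops of length at most $\log T$. Then $\|J_l-J'_l\|\le\varepsilon$ and $\|[X_k,J_l']\|\le C\log T$. We claim that
\begin{equation}\label{eq:J}
\fn(J_l)\le C\varepsilon^c.
\end{equation}

Let $\|Y\|_*\le1$ and $Y'=[J_l,Y]$. Write $Y_t=e^{itH_0}Ye^{-itH_0}$, and similarly for other operators. Since $(X_l)_t=X_l+tJ_l$ and $(J_l)_t=J_l$,
\[
tY_t'=([X_l,Y])_t-[X_l,Y_t].
\]
With $r=|x-y|$, this gives $|Y_t'(x,y)|\le(L+r)/t$. On the other hand, for $t\ge L$ the commutator of $X_k$ with $([J_l',Y])_t$ has norm at most $Ct$. Hence $|Y'_t(x,y)|\le Ct/r+2\varepsilon$.

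Choose $t$ uniformly among the powers of two in $[L,T^{1/8}]$. For fixed $r$, the squares of $\min((L+r)/t,\,t/r)$ have bounded sum over these $t$. Therefore
\begin{equation}\label{eq:spread}
\sup_{x,y}\E_t|Y_t'(x,y)|^2\le C\varepsilon .
\end{equation}
By \eqref{eq:sym} and \eqref{eq:sym2},
\[
\sn{Y'}\le CT^{-1/16}+\big(\E_E\,\E_t\,\E_\gamma|\av{\Theta\psi^n,Y_t'\Theta\psi^n}|^2\big)^{1/2}.
\]
Replacing $\psi^n$ by its restriction $\psi$ to $|x|\le T^4$ changes the triple expectation by $O(1/T)$. With $q(x,y)=\overline{\psi(x)}Y_t'(x,y)\psi(y)$, the Gaussian average equals
\[
\sum_{x,y,x',y'}q(x,y)\overline{q(x',y')}\exp\Big(-\tfrac12(\log T)^2\|(w_x-w_y)-(w_{x'}-w_{y'})\|^2\Big).
\]
The terms in which the norm is at least $b/12$ contribute at most $T^Ce^{-c(\log T)^2}$. By \eqref{eq:spread} and Lemma \ref{lem:quad}, the $t$-average of the other terms is at most $C\varepsilon^c$, for every $\psi$. This proves \eqref{eq:J}.

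\emph{Step 3: commutators with the noise.}
The identity $[KK',Y]=[K,K'Y]+[K',YK]$ gives
\begin{equation}\label{eq:leib}
\fn(KK')\le\fn(K)\|K'\|_*+\fn(K')\|K\|_* .
\end{equation}
Conjugation by a diagonal unitary $W$ preserves $\|\cdot\|_*$. So \eqref{eq:sym} gives
\begin{equation}\label{eq:conj}
\fn(W^*KW)\le\fn(K)+2e(W)\|K\| .
\end{equation}
Put $\|K\|_{\rm s}=\sum_\xi\sup_x|K(x,x+\xi)|$. By \eqref{eq:sep}, $\E_\gamma\Theta^*K\Theta$ differs from the diagonal part $\diag K$ by at most $e^{-c(\log T)^2}\|K\|_{\rm s}$ in norm. Hence
\begin{equation}\label{eq:diagK}
\fn(\diag K)\le\fn(K)+CT^{-1/16}\|K\|_{\rm s}.
\end{equation}

Let $K_l=e^{is_0J_l'}$, with a small constant $s_0>0$. Then $\|K_l\|_*\le1+C/\log T$ and $\|K_l\|_{\rm s}\le C$. Applying \eqref{eq:J} and \eqref{eq:leib} to the exponential series gives $\fn(K_l)\le C\varepsilon^c$. The same bounds hold for $K_l^*$. For diagonal $z$ define
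\[
Qz=\frac1d\sum_l\diag(K_l^*zK_l).
\]
This is the transition operator of a random walk on $\Z^d$. For small $s_0$, its step distribution is bounded below, uniformly in large $T$, at $0$ and on a fixed finite generating subset of the support of $h$. It thus dominates a fixed multiple of $\delta_0+\delta_\zeta$ for each of these generators $\zeta$. Comparison with binomial distributions gives
\begin{equation}\label{eq:smooth}
\Lip(Q^Nz)\le CN^{-1/2}\|z\|_\infty .
\end{equation}
By \eqref{eq:leib} and \eqref{eq:diagK},
\begin{equation}\label{eq:Q}
\fn(Qz)\le(1+C/\log T)\,\fn(z)+C\varepsilon^c\|z\|_\infty .
\end{equation}

Now let $w=w(a)$. Up to $O(s)$ in norm, $[w,K_l]$ equals $(is)^{-1}(e^{isw}K_le^{-isw}-K_l)$. So \eqref{eq:conj} gives
\[
\fn([w,K_l])\le Cs+Cs^{-1}\big(\varepsilon^c+e(e^{isw})\big).
\]
Take $s=\varepsilon^{c/2}$. Since $Qw-w=d^{-1}\sum_l\diag(K_l^*[w,K_l])$, it follows from \eqref{eq:leib}, \eqref{eq:diagK} and \eqref{eq:sym2} that $\fn(w-Qw)\le\beta(a)$, for a function $\beta$ with $\int\beta\,d\mu_A\le C\varepsilon^c$. Write $w-Q^Nw=\sum_{k<N}Q^k(w-Qw)$ and iterate \eqref{eq:Q}. For $N\le\log T$ this yields
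\begin{equation}\label{eq:w}
\fn(w-Q^Nw)\le CN^2(\beta(a)+\varepsilon^c).
\end{equation}

\emph{Step 4: conclusion.}
Let $Y=zS_\xi$ with $\|z\|_\infty\le1$, and put
\[
Y_a(x,y)=Y(x,y)\,\frac{w_x(a)-w_y(a)}{\|w_x-w_y\|^2_{L^2(A)}} .
\]
Then $Y=\int[w(a),Y_a]\,\mu_A(da)$. By \eqref{eq:sep}, $Y_a$ is a bounded function times $S_\xi$, and $\|Y_a\|_*\le C|\xi|$. Split $w=(w-Q^Nw)+Q^Nw$ and use \eqref{eq:w} and \eqref{eq:smooth}:
\[
\sn Y\le C|\xi|\big(N^2\varepsilon^c+N^{-1/2}\big).
\]
Choose $N$ to be a small power of $1/\varepsilon$.
\end{proof}

\subsection{The martingale estimate}
Set
\[
\varsigma=\sum_\xi|\xi||h(\xi)|\min(1,|\xi|\varepsilon^{c_0}).
\]
Then $\varsigma\to0$ as $T\to\infty$, and $\varsigma\ge c(\log T)^{-c_0}$. Under the hypothesis of Theorem \ref{thm:main}(2),
\begin{equation}\label{eq:rate}
\varsigma\le C(\log T)^{-c}.
\end{equation}

\begin{lem}\label{lem:mart}
There is $c_1>0$ with the following property. Let $f$ be real and supported in $|x|\le R\sqrt T$, where $R\ge1$, with $|f|\le1$ and $\Lip f\le T^{-1/2}$. Let $u$ be as in \S\ref{sec:res}. Let $(j,E)$ be admissible, $T^{-1/2}\le\theta\le1$ and $k=j+\lceil\theta T\rceil\le n\le T$. Then
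\[
e_n:=\av u_n-\av u_k-\eta\sum_{i=k}^{n-1}\av{u-f}_i\quad\text{satisfies}\quad\E_E|e_n|^2\le CR^d\theta^{-d/2}\varsigma^{c_1}.
\]
\end{lem}

\begin{proof}
Write $K=R^d\theta^{-d/2}$ and let $k\le i\le2T$. By Proposition \ref{prop:hom}(1), $\|\Xi\|_2^2\le CR^dT^{d/2-1}$. Also $\|\Xi(a)\|\le2$. So \eqref{eq:heat} gives
\begin{equation}\label{eq:Xi}
\E_E|\av\Xi_i|^2\le\E_E\av{\Xi^2}_i\le CK/T .
\end{equation}

Next, $[H_0,u]=\sum_\xi h(\xi)z_\xi S_\xi$ with $z_\xi(x)=u(x-\xi)-u(x)$. By Proposition \ref{prop:hom}(1), $\|z_\xi\|_p^p\le C|\xi|^pR^dT^{(d-p)/2}$. Let $z'_\xi$ be the part of $z_\xi$ where $|z_\xi|>\lambda|\xi|T^{-1/2}$. By \eqref{eq:heat},
\[
\sn{z_\xi'S_\xi}_i^2\le\E_E\av{|z_\xi'|^2}_i\le CK\lambda^{2-p}|\xi|^2/T.
\]
Apply Proposition \ref{prop:main} to the remaining part $z_\xi-z_\xi'$. For good $i$ we get
\[
\sn{[H_0,u]}_i^2\le CT^{-1}(K\lambda^{2-p}+\lambda^2\varsigma^2).
\]
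For the other $i$ the same bound holds with $\varsigma$ replaced by $1$. Taking $\lambda=\varsigma^{-1/2}$ gives $\sum_{i=k}^{2T}\sn{[H_0,u]}_i^2\le CK\varsigma^c$.

The increment $\av u_{i+1}-\av u_i$ is the integral over $0\le s\le s_{i+1}$ of a function $I(s)$ with $|I(s)|=|\av{\psi_{t_i+s},[H_0,u]\psi_{t_i+s}}|$. By Cauchy--Schwarz, its mean square is at most $\int_0^\infty\frac12(s+2)e^{-s/2}\,\E_E|I(s)|^2ds$. The density of $s_{i+1}+s_{i+2}$ on $(0,\infty)$ is $\frac1{16}(s+4)e^{-s/2}$. So this integral is at most $8\sn{[H_0,u]}_{i+2}^2$, and
\begin{equation}\label{eq:incr}
\sum_{i=k}^T\E_E|\av u_{i+1}-\av u_i|^2\le CK\varsigma^c .
\end{equation}

Divide $[k,n]$ into blocks of length $N$, the last one possibly shorter. The increment of the martingale \eqref{eq:mart} over a block is the increment of $\av u_i+\av\Xi_i$, plus $O(N/T)$. Martingale increments after time $j$ are orthogonal under $\Pb_E$. So \eqref{eq:Xi} and \eqref{eq:incr} give
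\[
\E_E|\mathcal M_n-\mathcal M_k|^2\le CK\big(N\varsigma^c+N^{-1}+N/T\big).
\]
Take $N=\lceil\varsigma^{-c/2}\rceil$. Finally, by \eqref{eq:Xi}, $e_n-(\mathcal M_n-\mathcal M_k)$ has mean square at most $CK/T$.
\end{proof}

A small negative power of $\log T$ is not summable along $T=2^k$. The next lemma amplifies it.

\begin{lem}\label{lem:iter}
Let $(Z_n)_{0\le n\le T}$ be adapted, $\kappa>0$ and $q\le\frac14$. Suppose that $\Pb_E(|Z_T-Z_j|>\kappa)\le q$ for all admissible $(j,E)$, and that $\Pb(\max_n|Z_{n+1}-Z_n|>\kappa)\le T^{-3}$. Then for every integer $N\ge1$,
\[
\Pb\big(\max_n|Z_n-Z_0|>3N\kappa\big)\le(2q)^N+CT^{-3}.
\]
\end{lem}

\begin{proof}
For a stopping time $\nu$, apply the hypothesis to those events $\{\nu=j\}$ that are admissible. This gives
\[
\Pb(\nu\le T,\ |Z_T-Z_\nu|>\kappa)\le q\,\Pb(\nu\le T)+2T^{-3}.
\]
Let $\nu_0=0$, and let $\nu_{i+1}$ be the first $n>\nu_i$ with $|Z_n-Z_{\nu_i}|>2\kappa$. If $\nu_{i+1}\le T$, then $Z_T$ is more than $\kappa$ away from one of $Z_{\nu_i}$ and $Z_{\nu_{i+1}}$. So $P_i=\Pb(\nu_i\le T)$ satisfies $P_{i+1}\le qP_i+qP_{i+1}+4T^{-3}$, whence $P_N\le(2q)^N+CT^{-3}$. If $\nu_N>T$ and no jump exceeds $\kappa$, the maximum is at most $3N\kappa$.
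\end{proof}

\subsection{Central limit theorem for bounded $f$}
Fix $\omega$ as in Proposition \ref{prop:hom}(2) and a real $\phi\in C_c^\infty(\R^d)$. Let $f=(\phi-\cG\phi)_T$ and
\[
Z_n=\av{\phi_T}_n-\eta\sum_{i<n}\av{(\cG\phi)_T}_i .
\]
Take $\theta=\varsigma^{c_1/d}$. For admissible $(j,E)$ let $k=\min(j+\lceil\theta T\rceil,T)$. Lemma \ref{lem:layer} gives $\E_E|Z_k-Z_j|\le C\theta^{1/4}$. Moreover
\[
|Z_T-Z_k-e_T|\le3\|u-\phi_T\|_\infty,
\]
where $e_T=0$ if $k=T$. The right side does not depend on the noise and tends to zero. So by Lemma \ref{lem:mart}, for each $\kappa>0$ and all large $T$,
\[
\Pb_E(|Z_T-Z_j|>\kappa)\le C\kappa^{-1}\varsigma^c ,
\]
where $c$ does not depend on $\kappa$. By \eqref{eq:ball}, $|Z_{n+1}-Z_n|\le CT^{-1/2}(1+s_{n+1})$, so Lemma \ref{lem:iter} applies.

With $N=1$ it shows that $\max_{n\le T}|Z_n-Z_0|\to0$ in probability. Under \eqref{eq:rate}, choose $N$, independent of $\kappa$, so that the resulting probability is $O((\log T)^{-2})$. By Borel--Cantelli, $\max_{n\le T}|Z_n-Z_0|\to0$ almost surely along powers of two.

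Consider any sequence of $T$ along which this convergence holds almost surely, for a countable $C^2$-dense set of $\phi$. Let $\nu^T_t$ be the law of $x/\sqrt T$ under $|\psi^{\lfloor tT\rfloor}|^2$. Almost surely,
\[
\nu_t^T(\phi)=\phi(0)+\int_0^t\nu^T_s(\cG\phi)\,ds+o(1),\qquad\text{uniformly in }0\le t\le1.
\]
By Arzel\`a--Ascoli, the paths $\nu^T$ are precompact for uniform vague convergence. Any limit is a path of subprobability measures satisfying this identity without the error. By cutting off, the identity extends to $\phi(r)=e^{ik\cdot r}$. The limit is therefore $\mathcal N_{t\bD}$. As these are probability measures, the convergence is weak.

Almost surely $t_n/n\to1$ and $\max_{n\le T}s_n=O(\log T)$. So by \eqref{eq:ball}, \eqref{eq:CLT} holds along any sequence of times lying in the corresponding intervals $[T/4,T/2]$. Powers of two for $T$ give the almost sure statement. Passing to subsequences gives convergence in probability.

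Finally, the sum in \eqref{eq:CLT} is a Lipschitz function of the unit vector $\psi_0$, with constant $2\|f\|_\infty$. It thus suffices to have treated a countable dense set of finitely supported $\psi_0$. This proves parts (1) and (2).

\subsection{Diffusive scaling}
Assume that $h$ decays exponentially. Let $\tilde\psi_0$ be the normalized restriction of $\psi_0$ to $|x|\le\sqrt T$. Then $\|\psi_0-\tilde\psi_0\|=o(T^{-1/2})$ and $\||X|(\psi_0-\tilde\psi_0)\|=o(1)$. By \eqref{eq:ball}, the two solutions differ by $o(\sqrt T)$ in the norm $\||X|\cdot\|$ for $t\le T$. We may therefore work with the solution started from $\tilde\psi_0$, to which all the estimates above apply uniformly in $T$.

Let $r(x)=1+|x|/\sqrt T$, with $T$ a power of two. We show that almost surely
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{T\to\infty}\max_{n\le T}\av{r^2\mathbf 1_{r>K}}_n=0 .
\end{equation}
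By \eqref{eq:ball}, $\|(r-K)_+\psi_t\|$ changes by $o(1)$ between sampling times. So \eqref{eq:UI} gives the uniform integrability needed to extend \eqref{eq:CLT} to $f$ of quadratic growth.

For $\Phi=\min(r,R)^q$ we have $\Phi(y)/\Phi(x)\le(1+|x-y|/\sqrt T)^q$. Lemma \ref{lem:exp} and Jensen's inequality give, uniformly in $R\ge1$,
\begin{equation}\label{eq:comp}
K_n^{-1}\Phi\le p_n\Phi\le K_n\Phi,\qquad K_n=C_q(1+n/T)^{q/2}.
\end{equation}
Put $R=(\log T)^{c_2}$, with $c_2>0$ small, and $R'=(\log T)^2$. We treat three regions.

\emph{The region $r\le R$.} Let $\Phi=\min(r,R)^4$ and $f=\Phi-R^4$. With $u$ as in \S\ref{sec:res}, put $\Psi=u+R^4$. By \eqref{eq:geom} and \eqref{eq:comp}, $c\Phi\le\Psi\le C\Phi$. Take $\theta$ and $k$ as in the previous subsection. For $c_2$ small enough, Lemmas \ref{lem:layer} and \ref{lem:mart}, applied to $f/(4R^4)$, give
\[
\E_E\Big(|\av\Phi_k-\av\Phi_j|+|e_T|+\eta\sum_{i=k}^T|e_i|\Big)\le CR^{4+d}\varsigma^c\le C(\log T)^{-c}.
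\]
The sequence $y_n=\av\Psi_n-e_n$ starts at $y_k=\av\Psi_k\ge c$. It satisfies
\[
|y_{n+1}-y_n|=\eta|\av{\Psi-\Phi}_n|\le C\eta(|y_n|+|e_n|).
\]
Apply Gronwall's inequality forward and backward. With $\Pb_E$-probability at least $1-C(\log T)^{-c}$, the ratio $\av\Phi_T/\av\Phi_j$ lies between two positive constants. Now apply Lemma \ref{lem:iter} to $Z_n=\log\av\Phi_n$, whose jumps are at most $CR^4T^{-1/2}s_{n+1}$. It shows that $\max_{n\le T}\av\Phi_n\le C$ with probability $1-O((\log T)^{-2})$. On this event the region contributes at most $C/K^2$ to \eqref{eq:UI}.

\emph{The region $R<r\le R'$.} Let $\Phi'=\min(r,R')^q$, where $q\ge4$ and $c_2(q-2)>2$. Since $\Phi'\ge1$, \eqref{eq:comp} and Lemma \ref{lem:layer}(2) show that $\E_E\av{\Phi'}_T$ and $\E_E\av{\Phi'}_j$ are comparable for all admissible $(j,E)$. Taking $j=0$ gives $\E\av{\Phi'}_T\le C$. Next take for $E$ the event that $j$ is the first time at which $\av{\Phi'}_j>(\log T)^2$, and sum over $j$. We find that $\max_{n\le T}\av{\Phi'}_n\le(\log T)^2$ with probability $1-O((\log T)^{-2})$. On this event the region contributes at most $R^{2-q}(\log T)^2=o(1)$.

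\emph{The region $r>R'$.} By Cauchy--Schwarz, $\E|\psi^n(y)|^2\le\sum_{|x|\le\sqrt T}p_n(x,y)$. So Lemma \ref{lem:exp} gives $\E\sum_{n\le T}\av{r^4\mathbf 1_{r>R'}}_n\le T^Ce^{-cR'}$.

Borel--Cantelli now gives \eqref{eq:UI}. The last two regions also show that $\E\av{r^4}_T\le C$ for every large integer $T$. Take $T=\lceil t\rceil$, and use $\||X|\psi_t\|\le\||X|\psi_{t_T}\|+C|t-t_T|$ together with $\E|t-t_T|^4\le CT^2$. It follows that $t^{-1}\||X|\psi_t\|^2$ is bounded in $L^2$ for $t\ge1$, so \eqref{eq:DS} holds in $L^1$. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix

\section{Additive quadruples in a bounded separated set}

Let $(w_x)_{x\in\Z^d}$ lie in the unit ball of a real Hilbert space, with $\|w_x-w_y\|\ge b$ for $x\ne y$. Let
\[
\mathcal Z=\{(x,y,x',y'):\|(w_x-w_y)-(w_{x'}-w_{y'})\|<b/12\}.
\]
Any three coordinates of a point of $\mathcal Z$ determine the fourth.

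\begin{lem}\label{lem:quad}
Let $\|\psi\|\le1$. Let $Y$ be a random operator with $\|Y\|\le1$ and $\E|Y(x,y)|^2\le\delta$ for all $x,y$. Then, with constants depending only on $b$,
\[
\E\sum_{\mathcal Z}|\psi(x)Y(x,y)\psi(y)\,\psi(x')Y(x',y')\psi(y')|\le C\delta^c .
\]
\end{lem}

\begin{proof}
We may assume $\psi\ge0$. Define
\[
O(x,y)=\sum_{x',y':\,(x,y,x',y')\in\mathcal Z}\psi(x')\psi(y').
\]
By Cauchy--Schwarz, $O\le1$. We claim that for each $x$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:few}
\#\{y:O(x,y)\ge\epsilon\}\le(3/\epsilon)^C .
\end{equation}

Take $N$ such points $y$. Let $n(r)$ be the largest number of the corresponding vectors $w_y$ in a closed ball of radius $r$. Then $n(1)=N$ and $n(b/3)=1$. Put $\kappa=b^2/20000$. By the pigeonhole principle applied to the radii $(1-\kappa)^i$, there is $r\in[b/3,1]$ with
\[
n((1-\kappa)r)\le N^{-c}n(r).
\]
Let $I$ index the $n(r)$ points in an optimal ball of radius $r$. Its center $z$ has $\|z\|\le2$. Put $\tilde w_y=w_y-z$.

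At most $N^{-c}|I|$ points of $I$ have $\|\tilde w_y\|^2\le r^2/2$. Also, for each vector $e$ with $\|e\|\le4$, at most $N^{-c}|I|$ points of $I$ have $\av{\tilde w_y,e}\ge r^2/8$. Indeed, such points satisfy
\[
\|\tilde w_y-r^2e/128\|^2\le r^2(1-r^2/1024)\le(1-\kappa)^2r^2 .
\]

Suppose $y\in I$, $\|\tilde w_y\|^2>r^2/2$ and $(x,y,x',y')\in\mathcal Z$. Then $\tilde w_y$ is within $r/4$ of $w_{y'}+(w_x-w_{x'}-z)$. Taking the inner product with $\tilde w_y$, we see that
\[
\av{\tilde w_y,w_{y'}}\ge r^2/8\qquad\text{or}\qquad\av{\tilde w_y,w_x-w_{x'}-z}\ge r^2/8 .
\]
Sum over the triples $(y,x',y')$ of the first kind. Each $y'$ occurs in at most $N^{-c}|I|$ of them, and each $x'$ in at most $|I|$. Hence
\[
\sum\psi(x')\psi(y')\le\Big(\sum\psi(x')^2\Big)^{1/2}\Big(\sum\psi(y')^2\Big)^{1/2}\le N^{-c/2}|I| .
\]
The second kind is treated in the same way, with $x'$ and $y'$ exchanged. Thus $\epsilon|I|\le\sum_{y\in I}O(x,y)\le3N^{-c/2}|I|$, which proves \eqref{eq:few}.

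The rows and columns of $|Y|^2$ have sums at most one. By Cauchy--Schwarz, the terms of the lemma with $O(x,y)<\epsilon$ contribute at most
\[
\Big(\sum_{\mathcal Z,\,O<\epsilon}\psi(x)^2|Y(x,y)|^2\psi(x')\psi(y')\Big)^{1/2}
\Big(\sum_{\mathcal Z}\psi(y)^2|Y(x',y')|^2\psi(x')\psi(y')\Big)^{1/2}\le\sqrt\epsilon .
\]
In the second factor we used that $y,x',y'$ determine $x$. The remaining terms contribute at most
\[
\Big(\sum_{\mathcal Z,\,O\ge\epsilon}\psi(x)^2|Y(x,y)|^2\psi(x')^2\Big)^{1/2}
\Big(\sum_{\mathcal Z}\psi(y)^2|Y(x',y')|^2\psi(y')^2\Big)^{1/2}.
\]
Here the second factor is at most one. By \eqref{eq:few}, the first has expectation at most $((3/\epsilon)^C\delta)^{1/2}$. Choose $\epsilon$ to be a small power of $\delta$.
\end{proof}

\section{Homogenization of the resolvent}\label{app:hom}

We prove Proposition \ref{prop:hom} by showing that $u$ solves an elliptic equation in divergence form.

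\subsection{The effective equation}
Let $P^\perp=1-P$, and let $\cL_\perp=P^\perp\cL P^\perp$ on the range of $P^\perp$. It is the sum of $B$ and a bounded skew-adjoint operator. By \eqref{eq:coer1}, $\|F\|_2\le C\|\cL_\perp F\|_2$, so $\|(\lambda+\cL_\perp)F\|_2^2\ge(\lambda^2+c)\|F\|_2^2$. Therefore $\mathcal S=\lambda(\lambda+\cL_\perp^\dagger)^{-1}P^\perp$ has norm less than one on $\cH$, for each $\lambda>0$.

Let $\mathcal Y_p$ be the space of kernels $F(a,x,y)$ that are $\ell^p$ in $x$ with values in $L^2(A\times\Z^d)$, so $\mathcal Y_2=\cH$. The operators $P,\cK,\cU,\cV$ are bounded on each $\mathcal Y_p$, and $e^{-tB^\dagger}$ is a contraction there. Fix $\lambda$ large. Then $\mathcal S$ is given by its perturbation series about $(\lambda+B^\dagger)^{-1}$, which converges on $\mathcal Y_2$ and $\mathcal Y_4$. By Riesz--Thorin, $\mathcal S$ has norm less than one on $\mathcal Y_p$ for $p$ in some interval $[2,p_0]$ with $p_0>2$. Hence
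\begin{equation}\label{eq:series}
(\eta+\cL_\perp^\dagger)^{-1}=\lambda^{-1}\sum_{k\ge0}(1-\eta/\lambda)^k\mathcal S^{k+1}
\end{equation}
is bounded on these spaces, uniformly for $0\le\eta\le1$.

Let $Y$ be an off-diagonal kernel independent of $a$, and $F=(\eta+\cL_\perp)^{-1}Y$. The mean zero part of $\cL F$ is $-\eta(F-\overline F)$. So the gap and \eqref{eq:coer1} give $\|F\|_2^2\le C\Re\av{F,\cL F}\le C\Re\av{F,Y}$. Averaging the equation for $F$ over $a$ removes $B$, and gives $\|Y\|_2\le C\|F\|_2$. Thus
\begin{equation}\label{eq:ell}
\Re\av{Y,(\eta+\cL_\perp^\dagger)^{-1}Y}\ge c\|Y\|_2^2 .
\end{equation}

Projecting $(\eta+\cL^\dagger)G=\eta f$ by $P^\perp$ and by $P$ gives
\[
\Xi=i(\eta+\cL_\perp^\dagger)^{-1}\cK u,\qquad\eta u+P\cK(\eta+\cL_\perp^\dagger)^{-1}\cK u=\eta f .
\]
Write each difference $u(y)-u(x)$ as a sum along a shortest lattice path, chosen in a translation invariant way. This gives $\cK u=\cC\nabla u$, where $\cC$ maps vector fields to off-diagonal kernels independent of $a$. Since $\sum|\xi||h(\xi)|<\infty$, $\cC$ is bounded from $\ell^p$ to $\mathcal Y_p$, and $\cC^*$ from $\mathcal Y_p$ to $\ell^p$. Since the support of $h$ generates $\Z^d$, also $\nabla u=\cC'\cK u$ for a translation invariant $\cC'$ of finite range. Let $\ba_\eta$ be the entrywise real part of
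\[
\cC^*(\eta+\cL_\perp^\dagger)^{-1}\cC+(1-\cC'\cC)^*(1-\cC'\cC).
\]
The second term annihilates gradients, and $u,f$ are real. So
\begin{equation}\label{eq:div}
\eta u+\nabla^*\ba_\eta\nabla u=\eta f .
\end{equation}

The operator $\ba_\eta$ is uniformly bounded on $\ell^p$ for $2\le p\le p_0$. By \eqref{eq:ell}, $\av{\Phi,\ba_\eta\Phi}\ge c\|\Phi\|_2^2$ for all real vector fields $\Phi$. On $\ell^2$ we have $\|\ba_\eta-\ba_0\|\le C\eta$. Finally, truncate $h$ and the two series above. This shows that $\ba_0$ is a norm limit, uniformly in $\omega$, of real finite range operators whose coefficients are bounded and stationary in $\omega$.

\subsection{Proof of part (1)}
For a small constant $\kappa>0$, the $\ell^2$ norm of $1-\kappa\ba_\eta$ is at most $1-c$. Equation \eqref{eq:div} gives
\[
\nabla u=\mathcal T(1-\kappa\ba_\eta)\nabla u+\kappa\eta(\kappa\eta+\nabla^*\nabla)^{-1}\nabla f,\qquad\mathcal T=\nabla(\kappa\eta+\nabla^*\nabla)^{-1}\nabla^* .
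\]
The operator acting on $\nabla f$ is a contraction on every $\ell^p$. The operator $\mathcal T$ is a contraction on $\ell^2$. It is bounded on $\ell^{p_0}$ uniformly in $\eta$, by the Marcinkiewicz multiplier theorem. By interpolation, $\mathcal T(1-\kappa\ba_\eta)$ has norm at most $1-c$ on $\ell^p$, for $p=2$ and for $p>2$ close to $2$. Hence $\|\nabla u\|_p\le C\|\nabla f\|_p$ for these $p$. Also $\|\Xi\|_2\le C\|\nabla u\|_2$.

\subsection{Proof of part (2)}
We use the energy estimate: if $\ba$ is coercive and $(\eta+\nabla^*\ba\nabla)z=\nabla^*\Phi+z_0$, then
\begin{equation}\label{eq:energy}
\|z\|_2\le CT^{1/2}\|\Phi\|_2+T\|z_0\|_2 .
\end{equation}

First let $\ba$ be a finite range approximant of $\ba_0$. It acts on stationary vector fields, that is, on $L^2(\Omega;\R^d)$. It is bounded and coercive there with the same constants, as one sees by restricting to large boxes and taking expectations. This space is the orthogonal sum of three subspaces: the constants, the closure of the gradients $\nabla\zeta$, and the closure of the divergences $\nabla^*s$ of antisymmetric matrix fields. Here $\zeta$ and $s$ are bounded and stationary. Indeed, a field orthogonal to the last two subspaces is harmonic, hence shift invariant, hence constant by ergodicity.

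Let $\mathbf e_l$ be the coordinate vectors. By Lax--Milgram there are $\Phi_l$ in the second subspace such that $\ba(\mathbf e_l+\Phi_l)$ is orthogonal to that subspace. Define $\bar\ba\mathbf e_l$ to be the mean of $\ba(\mathbf e_l+\Phi_l)$, and put $\bD^{\ba}=\bar\ba+\bar\ba^{\mathsf T}$. Then $c\le\bD^{\ba}\le C$. Given $\epsilon>0$, there are bounded stationary $\zeta_l,s_l,r_l$ such that
\[
\ba(\mathbf e_l+\nabla\zeta_l)=\bar\ba\mathbf e_l+\nabla^*s_l+r_l,\qquad\|r_l\|_{L^2(\Omega)}\le\epsilon .
\]
Set $\tilde u=\phi_T+\sum_l\zeta_l\nabla_l\phi_T$. Since $\ba$ has finite range,
\[
\ba\nabla\tilde u=\bar\ba\nabla\phi_T+\sum_l\nabla^*(s_l\nabla_l\phi_T)+\sum_lr_l\nabla_l\phi_T+O(T^{-1}).
\]
The second term is divergence free. Let $\cG^{\ba}$ be the generator associated with $\bD^{\ba}$. Then
\[
(\eta+\nabla^*\ba\nabla)\tilde u=\eta(\phi-\cG^{\ba}\phi)_T+\nabla^*\Big(\sum_lr_l\nabla_l\phi_T+O(T^{-1})\Big)+O(T^{-3/2}),
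\]
with errors supported in $|x|\le C\sqrt T$. Let $u^{\ba}$ solve $(\eta+\nabla^*\ba\nabla)u^{\ba}=\eta(\phi-\cG^{\ba}\phi)_T$. By \eqref{eq:energy} and the ergodic theorem for $|r_l|^2$,
\[
\limsup_{T\to\infty}T^{-d/4}\|u^{\ba}-\phi_T\|_2\le C\epsilon
\]
for almost every $\omega$. The null set does not depend on $\phi$. Letting $\epsilon\to0$ along a sequence shows that the limit is zero.

Now choose approximants $\ba\to\ba_0$ along which $\bD^{\ba}$ converges, and call the limit $\bD$. For $f=(\phi-\cG\phi)_T$, \eqref{eq:energy} and the bound $\|\nabla u\|_2\le CT^{d/4-1/2}$ give
\[
\|u-u^{\ba}\|_2\le CT^{d/4}\big(\|\ba_\eta-\ba\|+\|\bD-\bD^{\ba}\|\big).
\]
Together with part (1), this shows that $\|G-\phi_T\|_2=o(T^{d/4})$ for almost every $\omega$.

To obtain uniform convergence, start the evolution from $\delta_x$ and let $n=\lceil\theta T\rceil$, with $\theta>0$ fixed. By \eqref{eq:mart}, $u(x)=\E\av G_n+O(\theta)$. By Lemma \ref{lem:nash}, $|\E\av{G-\phi_T}_n|\le Cn^{-d/4}\|G-\phi_T\|_2=o(1)$. By Lemma \ref{lem:mom}, $\E\av{\phi_T}_n=\phi_T(x)+O(\sqrt\theta)$. All three bounds are uniform in $x$. Let $T\to\infty$ and then $\theta\to0$.\qed

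\section{An exponential moment bound}

\begin{lem}\label{lem:exp}
If $h$ decays exponentially, then $\sum_yp_n(x,y)e^{c|y-x|/\sqrt n}\le C$ for all $x$ and all $n\ge1$.
\end{lem}

\begin{proof}
We may take $x=0$. Let $\varphi=\kappa\min(|X|,K)$ with $\kappa>0$ small. Conjugating $\cL$ by the map $F\mapsto e^\varphi Fe^\varphi$ gives $\cL'=\cL+\mathcal B$, where $\|\mathcal B\|\le C\kappa$ and $P\mathcal BP=0$. Let $\cP'$ be the conjugate of $\cP$. If $F=(1+2\cL')G$, then $\cP'F=(1+\cL')G$, and
\begin{align*}
\|F\|_2^2-\|\cP'F\|_2^2&=2\Re\av{G,\cL'G}+3\|\cL'G\|_2^2\\
&\ge2\Re\av{G,\cL G}+\|\cL G\|_2^2-C\kappa\|G\|_2\|P^\perp G\|_2-C\kappa^2\|G\|_2^2 .
\end{align*}
By \eqref{eq:coer1}, the right side is at least $-C\kappa^2\|G\|_2^2$. Since $\|G\|_2\le2\|F\|_2$, we get $\|\cP'\|\le1+C\kappa^2$, uniformly in $K$.

Let $\rho_n=\cP^n|\delta_0\rangle\langle\delta_0|$ and $a_n(\kappa)=\|e^{\kappa|X|}\rho_ne^{\kappa|X|}\|_2$. Letting $K\to\infty$ gives $a_{n+k}(\kappa)\le e^{C\kappa^2k}a_n(\kappa)$. By H\"older's inequality $a_n$ is log-convex in $\kappa$, and by Lemma \ref{lem:nash}, $a_n(0)\le Cn^{-d/4}$. Fix a small $\kappa_0>0$ and put $b_n=n^{d/4}a_n(\kappa_0/\sqrt n)$. These three facts give $b_{2n}\le Cb_n^{1/\sqrt2}$, and $b_{n'}\le Cb_n$ for $n\le n'\le2n$. So $b_n$ is bounded. In particular
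\[
\sum_yp_n(0,y)^2e^{4\kappa_0|y|/\sqrt n}\le Cn^{-d/2},
\]
and Cauchy--Schwarz gives the lemma with $c=\kappa_0$.
\end{proof}

\end{document}
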